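# The symmetries of the cyclic nerve via the free loop space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala, Mazel-Gee and Rozenblyum proved that the natural endomorphisms of the cyclic nerve form the opposite of the Witt monoid $\mathbb T\rtimes\mathbb N^\times$. They deduced an unstable cyclotomic structure and an unstable cyclotomic trace. We give a short proof. The Yoneda lemma supplies a monoid map from these endomorphisms to the self-maps of the circle. One computation in a tree shows that it is an equivalence onto the maps of positive degree. The cyclic, paracyclic and epicyclic categories are not used.

## 1. Introduction

### 1.1. The theorem

Write $\mathcal S$ for the ∞-category of spaces and $LX=\operatorname{Map}(S^1,X)$. Bars $|{-}|$ denote geometric realization or classifying space. For a monoid $M$, let $\mathsf BM$ be the associated one-object ∞-category.

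The *Witt monoid* $\mathbb W=\mathbb T\rtimes\mathbb N^\times$ is the topological monoid of self-maps $u\mapsto au^d$ of the unit circle, where $a\in\mathbb T$ and $d\ge1$. The inclusion $\mathbb W\to\operatorname{End}(S^1)$ is an equivalence onto the components of positive degree.

A *graph* is a finite directed graph, with loops and multiple edges allowed. A *quiver* is the category of directed paths in a graph. Let $\mathsf Q$ be the category of quivers and all functors between them. Quivers have no nonidentity isomorphisms, so $\Delta\subset\mathsf Q\subset\mathrm{Cat}_\infty$ are full subcategories.

Order $P_n=\mathbb Z\times[n]$ lexicographically, and let $\mathbb Z$ act on the first coordinate. The quotient category
$$\chi_n=P_n/\mathbb Z$$
is the quiver on the cycle $0\to1\to\dots\to n\to0$. This defines a cosimplicial quiver $\chi_\bullet$.

Let $\mathcal X$ be an ∞-category with finite limits. Let $\operatorname{Seg}(\mathcal X)$ be the ∞-category of *category objects* in $\mathcal X$, that is, simplicial objects $C$ satisfying the Segal condition. Such an object extends to a functor $\operatorname{Rep}_C:\mathsf Q^{op}\to\mathcal X$, constructed in §2. For an ∞-category $C$, viewed as a complete Segal space, $\operatorname{Rep}_C(\Gamma)=\operatorname{Map}(\Gamma,C)$.

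If $\mathcal X$ has geometric realizations, the *Hochschild homology* of $C$ is the realization of its cyclic nerve:
$$\operatorname{HH}(C)=|\operatorname{Rep}_C(\chi_\bullet)|.$$
The functor $\chi_0\to[0]$ gives the *trace of the identity*
$$\tau:C_0\to\operatorname{Rep}_C(\chi_0)\to\operatorname{HH}(C).$$
The universal instance of Hochschild homology, denoted $\mathbb S^1$ in [AMR], is the functor
$$H:\mathsf Q\to\mathcal S,\qquad H(\Gamma)=\operatorname{HH}(\Gamma)=|\operatorname{Hom}(\chi_\bullet,\Gamma)|.$$

**Main Theorem** (Ayala–Mazel-Gee–Rozenblyum [AMR]).

1. *There is a canonical equivalence of monoids $\operatorname{End}(H)\simeq\mathbb W^{op}$.*
2. *If $\mathcal X$ has finite limits and geometric realizations, then $\operatorname{HH}$ lifts canonically to a functor $\operatorname{Seg}(\mathcal X)\to\operatorname{Fun}(\mathsf B\mathbb W^{op},\mathcal X)$.*
3. *The map $\tau$ is canonically equivariant for the trivial action on $C_0$, naturally in $C$. Thus it lifts to $C_0\to\operatorname{HH}(C)^{h\mathbb W^{op}}$ whenever these fixed points exist, as they do in $\mathcal S$.*
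4. *Let $\mathcal O$ be the ∞-category of $\mathbb T$-orbits with finite isotropy, on which $n\in\mathbb N^\times$ acts by restriction along $z\mapsto z^n$. For every ∞-category $\mathcal X$ there is an equivalence*
$$\operatorname{Fun}(\mathsf B\mathbb W^{op},\mathcal X)\simeq\operatorname{Fun}(\mathcal O^{op},\mathcal X)^{h\mathbb N^\times},$$
*compatible with constant diagrams and hence with fixed points.*

Parts (2), (3) and (4) are Theorems A, B and C of [AMR], in the general form proved in their §4.3 and Appendix A. Together they say that $\operatorname{HH}(C)$ is an unstable cyclotomic object with a cyclotomic trace. Part (1) is the central computation of that paper. It says that there are no further symmetries. We do not need the standing assumption of [AMR, §4] that products in $\mathcal X$ preserve geometric realizations.

In §5 we also recover all mapping spaces in their universal ∞-categories $\mathsf M^{con}$ and $\mathsf M$, and their Theorem D on closed sheaves. Their Theorem E compares $\mathsf M$ with an ∞-category of stratified spaces. It is a separate result, not used for the theorem above, and we do not reprove it.

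### 1.2. Earlier proofs

The circle action is due to Connes [Con]. Goodwillie introduced the epicyclic category $\widetilde\Lambda$ to record the power maps; see [BFG]. McCandless [McC, §§2.1–2.2] constructs the action of $\mathbb W^{op}$ for ∞-categories. He lets $\mathbb W$ act on the paracyclic category and identifies the lax orbits with $\widetilde\Lambda$.

The only earlier proof of (1) known to me is that of [AMR]. It proceeds as follows.

- It shows that $\widetilde\Lambda\to\mathsf B\mathbb W$ is a cartesian fibration and a localization, with the paracyclic category as fibre.
- It uses the finality of $\Delta^{op}$ in the opposite of the paracyclic category.
- It constructs the action by Kan extension and identifies $\mathsf M^{con}$ with a parametrized join.

Part (4) is proved there using lax orbits and an arrow category. For the different problem of computing the endomorphisms of THH on stable ∞-categories, see Ramzi [Ram].

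### 1.3. What is new

The contribution of this paper is the proof. The earlier arguments construct a map from $\mathbb W^{op}$ to $\operatorname{End}(H)$, which requires a coherent action. We construct a map in the other direction. A representable functor on $\operatorname{Fun}(\mathsf Q,\mathcal S)$ sends $H$ to $S^1$, and so gives a monoid map
$$\operatorname{End}(H)^{op}\to\operatorname{End}(S^1)$$
with no coherences to check. It remains only to compute a map of spaces. This replaces all three steps above. For (4), we observe that the nerve of $\mathcal O$ is levelwise a free $\mathbb N^\times$-space.

The ingredients have precedents. Wahl [Wah] computes natural operations on Hochschild complexes by evaluating on representables, and Berman [Ber] studies a universal THH presheaf. The map from the cyclic nerve to the free loop space is classical [Goo, BF]. Lemma 1 is standard; compare [Ker, Tag 00L7]. For a single loop, Lemma 2 is the familiar computation of the cyclic nerve of $\mathbb N$; see [Hes]. Its proof uses the axis of a tree automorphism [Ser, I.6.4], and its last step is the elementary fact behind the paracyclic finality theorem [NS, Appendix B].

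Both lemmas are proved below, and no result of [AMR] is used in the proofs. We assume covering theory for graphs and basic ∞-category theory [Lur], chiefly the Yoneda lemma and the universality of colimits in $\mathcal S$. We also use the complete Segal space model [Rez, JT, Bg]. In it, $\mathrm{Cat}_\infty$ is a reflective subcategory of simplicial spaces, and the reflection sends the nerve of a topological category to the ∞-category it presents.

## 2. Paths

Regard a graph as a simplicial set of dimension at most one, and a simplicial set as a levelwise discrete simplicial space. Pushouts along monomorphisms and increasing unions of simplicial sets remain colimits in simplicial spaces.

**Lemma 1.** *Let $\Gamma$ be the quiver on a graph $G$, with nerve $N\Gamma$. For every Segal space $Y$, restriction $\operatorname{Map}(N\Gamma,Y)\to\operatorname{Map}(G,Y)$ is an equivalence.*

*Proof.* Let $F_\ell\subset N\Gamma$ consist of the simplices whose composite is a path of length at most $\ell$. Then $F_1=G$ and $\bigcup_\ell F_\ell=N\Gamma$.

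A path $p$ of length $\ell\geq2$ defines a map $\Delta^\ell\to N\Gamma$. The simplices with composite $p$ correspond bijectively to the simplices of $\Delta^\ell$ containing both $0$ and $\ell$. So $F_\ell$ is obtained from $F_{\ell-1}$ by attaching one copy of $\Delta^\ell$ for each such path, along
$$\Delta^{\{0,\dots,\ell-1\}}\cup\Delta^{\{1,\dots,\ell\}}\subset\Delta^\ell.$$
Mapping this inclusion into $Y$ gives $Y_\ell\to Y_{\ell-1}\times_{Y_{\ell-2}}Y_{\ell-1}$, which is an equivalence by the Segal condition. ∎

Taking $Y$ complete shows that $\Gamma$ is the free ∞-category on $G$, so our quivers are those of [AMR]. Taking $Y$ constant shows that $|\Gamma|\simeq|G|$.

Now let $C\in\operatorname{Seg}(\mathcal X)$, and define $\operatorname{Rep}_C(\Gamma)$ by
$$\operatorname{Map}_{\mathcal X}(x,\operatorname{Rep}_C(\Gamma))\simeq\operatorname{Map}\bigl(N\Gamma,\operatorname{Map}_{\mathcal X}(x,C_\bullet)\bigr).$$
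This object exists by Lemma 1. It is the finite limit $C_0^V\times_{(C_0\times C_0)^E}C_1^E$, where $V$ and $E$ are the sets of vertices and edges of $G$. By the Yoneda lemma it is functorial in $C$ and in $\Gamma\in\mathsf Q^{op}$. The defining formula says that $\operatorname{Rep}_C$ is the right Kan extension of $C$ along $\Delta^{op}\subset\mathsf Q^{op}$, as in [AMR].

## 3. Loops

A morphism $i\to j$ in $\chi_n$ is an integer $k$ with $(0,i)\le(k,j)$ in $P_n$. Call $k$ its *winding number*. Winding numbers define functors $\chi_n\to\mathsf B\mathbb Z$ that commute strictly with the cosimplicial operators. These functors classify the coverings $P_n\to\chi_n$. Each $|P_n|$ is contractible, so we obtain an equivalence with a constant cosimplicial space:
$$|\chi_\bullet|\simeq S^1.\tag{3.1}$$
The maps $\operatorname{Hom}(\chi_n,\Gamma)\to\operatorname{Map}(|\chi_n|,|\Gamma|)\simeq L|\Gamma|$ therefore assemble to a map
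$$\lambda_\Gamma:H(\Gamma)\to L|\Gamma|.$$

A functor $\chi_n\to\Gamma$ is a closed directed path cut into $n+1$ possibly empty pieces. The simplicial operators preserve the length of this path. The length is zero exactly for the constant functors. Separating these from the rest gives
$$H(\Gamma)=\operatorname{Ob}\Gamma\ \sqcup\ H^+(\Gamma).\tag{3.2}$$
Let $L^+|\Gamma|\subset L|\Gamma|$ be the union of the components that contain a closed directed path of positive length.

**Lemma 2.** *The map $\lambda_\Gamma$ restricts to an equivalence $H^+(\Gamma)\to L^+|\Gamma|$.*

*Proof.* The vertices of $H^+(\Gamma)$ are the closed directed paths of positive length, so the components hit are exactly those of $L^+|\Gamma|$. It suffices to show that every nonempty homotopy fibre of $H^+(\Gamma)\to L|\Gamma|$ is contractible.

We may assume that $\Gamma$ is connected. Let $T$ be the universal cover of its graph. This is a directed tree with a free action of the deck group $\pi$. The path category of $T$ is a poset, also written $T$, in which $x\le y$ means that there is a directed path from $x$ to $y$. We have $\Gamma=T/\pi$ and $|\Gamma|\simeq\mathsf B\pi$. Every component of $L|\Gamma|$ contains the loop $\gamma_g:\mathsf B\mathbb Z\to\mathsf B\pi$ defined by some $g\in\pi$.

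*Step 1: the fibre over $\gamma_g$.* The space $\operatorname{Map}(|\chi_n|,|\Gamma|)$ is the groupoid of principal $\pi$-coverings of $\chi_n$. A functor $f:\chi_n\to\Gamma$ gives the covering $f^*T$. The loop $\gamma_g$ gives $\pi\times_{\mathbb Z}P_n$, formed using $1\mapsto g$. So the homotopy fibre of $\operatorname{Hom}(\chi_n,\Gamma)$ over $\gamma_g$ is the set of pairs consisting of a functor $f$ and an isomorphism $\pi\times_{\mathbb Z}P_n\cong f^*T$.

Such a pair is the same as an order-preserving map $x:P_n\to T$ with $x(k+1,i)=g\,x(k,i)$. Putting $x_i=x(0,i)$, this is the same as a chain
$$x_0\le x_1\le\dots\le x_n\le gx_0\quad\text{in }T.\tag{3.3}$$
The simplicial operators delete or repeat the $x_i$. Let $K_g$ be the simplicial set of these chains. Colimits in $\mathcal S$ are universal, so the homotopy fibre of $\lambda_\Gamma$ over $\gamma_g$ is $|K_g|$.

A chain (3.3) lies over a constant functor exactly when $x_0=gx_0$, that is, when $g=1$. So the fibre of $H^+(\Gamma)$ is empty for $g=1$ and is $|K_g|$ otherwise. Assume from now on that $g\ne1$ and $K_g\neq\emptyset$.

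*Step 2: all chains lie on one line.* Choose $x<gx$, and let $m\ge1$ be the length of the directed path from $x$ to $gx$. The translates of this path under the powers of $g$ form a bi-infinite directed path $A$. A directed path never backtracks, so $A$ is an embedded line. Identify its vertices with the ordered set $\mathbb Z$, so that $g$ acts by adding $m$.

Let $y$ be a vertex outside $A$, and let $p$ be the shortest path from $y$ to $A$, ending at $a$. The unique nonbacktracking path from $y$ to $gy$ follows $p$, then $A$ from $a$ to $ga$, and then $gp$ backwards. It crosses an edge $e$ of $p$ and the edge $ge$ in opposite senses, so it is not directed. Hence the vertices of $A$ are exactly the vertices $y$ with $y\le gy$.

Every entry of a chain (3.3) satisfies $x_i\le gx_0\le gx_i$, and so lies on $A$.

*Step 3: contractibility.* By Step 2, $K_g$ consists of the integer chains $x_0\le\dots\le x_n\le x_0+m$. Thus
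$$K_g=\bigcup_{j\in\mathbb Z}\Delta^{\{j,\dots,j+m\}}.$$
Add these simplices in the order $j=0,1,-1,2,-2,\dots$. Each new simplex meets the union of the earlier ones in a single face of dimension $m-1\ge0$. So $|K_g|$ is contractible. ∎

## 4. Proof of the Main Theorem

Put $\mathcal P=\operatorname{Fun}(\mathsf Q,\mathcal S)$ and $h_\Gamma=\operatorname{Hom}(\Gamma,-)\in\mathcal P$. By definition $H=|h_{\chi_\bullet}|$. For $F\in\mathcal P$, the Yoneda lemma gives
$$\operatorname{Map}(h_\Gamma,F)\simeq F(\Gamma),\qquad\operatorname{Map}(H,F)\simeq\lim_{[n]\in\Delta}F(\chi_n).\tag{4.1}$$

We use three facts about limits of cosimplicial spaces.

- The limit of a constant diagram is its value, since $\Delta$ is weakly contractible.
- These limits commute with coproducts. Indeed, $\lim(X^\bullet\sqcup Y^\bullet)$ maps to $\lim\{0,1\}=\{0,1\}$, with fibres $\lim X^\bullet$ and $\lim Y^\bullet$.
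- The cosimplicial set $\operatorname{Ob}\chi_\bullet$, given by $[n]\mapsto\{0,\dots,n\}$, has empty limit, since the two cofaces $[0]\to[1]$ differ.

### Proof of (1)

Let $b\in\mathcal P$ be the classifying space functor $b(\Gamma)=|\Gamma|$, and let
$$R=\operatorname{Map}_{\mathcal P}(-,b):\mathcal P^{op}\to\mathcal S.$$
By (4.1) and (3.1),
$$R(h_\Gamma)\simeq|\Gamma|,\qquad R(H)\simeq\lim|\chi_\bullet|\simeq S^1.$$
The effect of $R$ on mapping spaces is a map
$$\rho_F:\operatorname{Map}(F,H)\to\operatorname{Map}(RH,RF)\simeq L(RF).$$
It is natural in $F$, and both sides turn colimits in $F$ into limits. Since $R$ is a functor, $\rho_H$ is a map of monoids $\operatorname{End}(H)^{op}\to\operatorname{End}(S^1)$.

For $F=h_\Gamma$ the map $\rho_F$ is $\lambda_\Gamma$. Indeed, naturally in $[n]$, a functor $f:\chi_n\to\Gamma$ gives the composite $h_\Gamma\to h_{\chi_n}\to H$, and $R$ sends this to $S^1\simeq|\chi_n|\xrightarrow{|f|}|\Gamma|$. It follows that $\rho_H$ is the limit over $\Delta$ of the maps
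$$\lambda_{\chi_n}:\ \operatorname{Ob}\chi_n\sqcup H^+(\chi_n)\longrightarrow L|\chi_n|\simeq\operatorname{End}(S^1).$$

A closed directed path in $\chi_n$ has positive length exactly when it has positive winding number. So the cosimplicial operators respect the two summands on the left. The first summand has empty limit. By Lemma 2, the second maps by an equivalence onto the components of positive degree, which form the constant cosimplicial space $\mathbb W$. Hence $\rho_H$ is an equivalence of monoids from $\operatorname{End}(H)^{op}$ onto $\mathbb W\subset\operatorname{End}(S^1)$. ∎

### Proof of (2)

Let $\mathcal M\subset\mathcal P$ be the full subcategory on $H$ and the $h_\Gamma$ with $\Gamma$ connected. For $E\in\mathcal M$ and $C\in\operatorname{Seg}(\mathcal X)$, consider the functor
$$\mathcal X\to\mathcal S,\qquad x\mapsto\operatorname{Map}_{\mathcal P}\bigl(E,\operatorname{Map}_{\mathcal X}(\operatorname{Rep}_C(-),x)\bigr).$$
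By (4.1), it is corepresented by $\operatorname{Rep}_C(\Gamma)$ if $E=h_\Gamma$, and by $\operatorname{HH}(C)$ if $E=H$. The Yoneda lemma therefore gives a functor
$$\Phi:\mathcal M\to\operatorname{Fun}(\operatorname{Seg}(\mathcal X),\mathcal X),\qquad h_\Gamma\mapsto\operatorname{Rep}_{(-)}(\Gamma),\qquad H\mapsto\operatorname{HH}.$$
By (1), the full subcategory of $\mathcal M$ on $H$ is $\mathsf B\mathbb W^{op}$. The restriction of $\Phi$ to this subcategory is the required lift. ∎

### Proof of (3)

The spaces $\operatorname{Map}(h_{[0]},h_{[0]})$ and $\operatorname{Map}(h_{[0]},H)\simeq H([0])$ are contractible. So $h_{[0]}$ is initial in the full subcategory on $h_{[0]}$ and $H$. Hence there is an essentially unique natural transformation from the constant functor at $h_{[0]}$ to the inclusion $\mathsf B\mathbb W^{op}\subset\mathcal M$.

Applying $\Phi$ gives an equivariant map $C_0\to\operatorname{HH}(C)$, natural in $C$. Its underlying map is $\tau$, because the unique map $h_{[0]}\to H$ is the composite $h_{[0]}\to h_{\chi_0}\to H$. ∎

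### Proof of (4)

For $r\ge1$, let $S_r\cong\mathbb T/C_r$ be the unit circle with the action $z\cdot u=z^ru$. Then $\mathcal O$ is presented by the topological category with objects $S_r$ and equivariant maps. An element $n\in\mathbb N^\times$ sends $S_r$ to $S_{nr}$ and leaves underlying maps unchanged.

An equivariant map $f:S_r\to S_s$ satisfies $f(z^r)=z^sf(1)$. So these maps are exactly the elements $u\mapsto au^d$ of $\mathbb W$ with $rd=s$. Forgetting the actions thus defines a strictly $\mathbb N^\times$-invariant functor $\mathcal O\to\mathsf B\mathbb W$.

A chain of $p$ composable morphisms in $\mathcal O$ is freely determined by its first object and its $p$ underlying elements of $\mathbb W$. On nerves, our functor is therefore the projection
$$N_p\mathcal O=\mathbb N^\times\times\mathbb W^p\longrightarrow\mathbb W^p=N_p\mathsf B\mathbb W,$$
where $\mathbb N^\times$ acts by multiplication on the first factor.

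For any monoid $M$, the homotopy orbits of the free $M$-space $M\times Y$ are $Y$. So $(N_\bullet\mathcal O)_{h\mathbb N^\times}\simeq N_\bullet\mathsf B\mathbb W$ as simplicial spaces. The reflection to $\mathrm{Cat}_\infty$ preserves colimits, and hence
$$\mathcal O_{h\mathbb N^\times}\simeq\mathsf B\mathbb W.$$
Applying $\operatorname{Fun}((-)^{op},\mathcal X)$ gives the stated equivalence. It is given by restriction, so it commutes with the constant diagram functors. It therefore commutes with their right adjoints, the fixed point functors, wherever these are defined. ∎

This completes the proof of the Main Theorem.

## 5. Complements

### 5.1. The remaining mapping spaces

The ∞-category $\mathsf M^{con}$ of [AMR] is obtained from the opposite of the category of connected quivers by freely adjoining the colimit of $\chi_\bullet$. That is, it is the full subcategory of presheaves spanned by the representables and this colimit. By (4.1) it is our $\mathcal M$, since restricting functors to connected quivers does not change these mapping spaces. Their $\mathsf M$ is the closure of $\mathcal M$ under finite products in $\mathcal P$.

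Call a closed directed path of positive length *primitive* if it is not a proper power. Let $Z(\Gamma)$ be a set of representatives for the primitive closed directed paths in $\Gamma$, up to rotation. Together with part (1), the next result recovers the mapping spaces computed in [AMR, §§3.3 and 3.5].

**Proposition 3.** *Let $\Gamma$ and $\Xi$ be connected quivers.*

- (a) *We have $\operatorname{Map}(h_\Gamma,h_\Xi)\simeq\operatorname{Hom}(\Xi,\Gamma)$ and $\operatorname{Map}(H,h_\Xi)=\emptyset$.*
- (b) *As a right $\mathbb W$-space, $\operatorname{Map}(h_\Gamma,H)\simeq\operatorname{Ob}\Gamma\sqcup(Z(\Gamma)\times\mathbb W)$, with trivial action on $\operatorname{Ob}\Gamma$.*
- (c) *For $E_1,\dots,E_k,F\in\mathcal M$, the projections induce an equivalence $\coprod_i\operatorname{Map}(E_i,F)\simeq\operatorname{Map}(\prod_iE_i,F)$.*

*Proof.* (a) The first claim is the Yoneda lemma. A vertex of $\Xi$ gives a map $h_\Xi\to h_{[0]}$, and $\operatorname{Map}(H,h_{[0]})\simeq\lim\operatorname{Ob}\chi_\bullet=\emptyset$.

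(b) Each vertex of $\Gamma$ gives an equivariant map $*\simeq H([0])\to H(\Gamma)$. Each $c\in Z(\Gamma)$ is a point of $H(\Gamma)$, so it gives an equivariant orbit map $\mathbb W\to H(\Gamma)$. Since $R$ is a functor, the composite of this orbit map with $\lambda_\Gamma$ is $w\mapsto c\circ w$. These loops are not null-homotopic, so the orbit lies in $H^+(\Gamma)$. By (3.2) and Lemma 2, it remains to show that $Z(\Gamma)\times\mathbb W\to L^+|\Gamma|$ is an equivalence.

Use the notation of Lemma 2. The components of $L^+|\Gamma|$ correspond to the conjugacy classes of elements $g$ that translate a directed line $A$ forwards. The component of $g$ is the classifying space of its centralizer.

The stabilizer of $A$ acts freely on $A$ by translations, so it is generated by one forward translation $c$. Hence $g=c^r$ for a unique $r\ge1$. The centralizer of $g$ preserves $A=\{y:y\le gy\}$, so it equals $\langle c\rangle$.

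Sending $A$ to the closed path $A/\langle c\rangle\to\Gamma$ is a bijection from the $\pi$-orbits of such lines to $Z(\Gamma)$. Its inverse lifts the infinitely repeated path to $T$. So the components of $L^+|\Gamma|$ are indexed by the pairs $(c,r)\in Z(\Gamma)\times\mathbb N^\times$. Composition with $c$ maps the degree $r$ component $\mathsf B\mathbb Z$ of $\mathbb W$ by an equivalence onto the component $\mathsf B\langle c\rangle$ of $c^r$.

(c) Write $E_i=|h_{\Gamma_i^\bullet}|$, where $\Gamma_i^\bullet$ is either $\chi_\bullet$ or constant. Realization commutes with finite products in $\mathcal P$, so $\prod_iE_i\simeq|h_{\sqcup_i\Gamma_i^\bullet}|$. The functor $F$ preserves finite disjoint unions, since it is a colimit of functors corepresented by connected quivers. Therefore
$$\operatorname{Map}\Bigl(\prod_iE_i,F\Bigr)\simeq\lim\coprod_iF(\Gamma_i^\bullet)\simeq\coprod_i\lim F(\Gamma_i^\bullet)\simeq\coprod_i\operatorname{Map}(E_i,F).\qquad∎$$

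### 5.2. Closed sheaves

Here we write a graph in place of its quiver. A functor $F:\mathsf Q^{op}\to\mathcal X$ is a *closed sheaf* if $F(\emptyset)$ is terminal and
$$F(G)\xrightarrow{\ \sim\ }F(G')\times_{F(G'\cap G'')}F(G'')$$
whenever $G$ is the union of subgraphs $G'$ and $G''$.

**Proposition 4** ([AMR, Theorem D and §1.5]). *If $\mathcal X$ has finite limits, then $C\mapsto\operatorname{Rep}_C$ is an equivalence from $\operatorname{Seg}(\mathcal X)$ to the ∞-category of closed sheaves. In particular, it identifies $\mathrm{Cat}_\infty$ with the closed sheaves of spaces whose restriction to $\Delta$ is complete (univalent).*

*Proof.* By Lemma 1, $\operatorname{Rep}_C$ is a closed sheaf, and it restricts to $C$ on $\Delta$. Conversely, let $F$ be a closed sheaf. Its restriction $C$ to $\Delta$ is a category object, since a linear graph is the union of its edges. The unit $u:F\to\operatorname{Rep}_C$ of the right Kan extension is a map of closed sheaves. It is an equivalence on $\emptyset$, $[0]$ and $[1]$.

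Every graph other than these three and the loop $\chi_0$ is the union of two proper subgraphs. By induction on the number of vertices and edges, $u$ is an equivalence on all graphs without loops. These include $\chi_1$. The retraction $[0]\to[1]\to[0]$ makes $\chi_0$ a retract of $\chi_1$ in $\mathsf Q$, so $u$ is also an equivalence on $\chi_0$. The same induction now covers all graphs. ∎

### 5.3. Two remarks

**All ∞-categories.** The proof of (1) is unchanged if $\mathsf Q$ is replaced by any full subcategory of $\mathrm{Cat}_\infty$ containing the $\chi_n$. So $\mathbb W^{op}$ is also the monoid of all natural endomorphisms of $\operatorname{HH}:\mathrm{Cat}_\infty\to\mathcal S$. The map $\operatorname{HH}(C)\to L|C|$ is then equivariant by construction, since it is the effect of $R$ on mapping spaces.

**The action agrees with that of [AMR].** This comparison necessarily refers to their construction, and nothing above depends on it. They define $\Psi:\mathsf B\mathbb W^{op}\to\mathcal M$ as the left Kan extension of $\Gamma\mapsto h_\Gamma$ along the localization $|{-}|:\widetilde\Lambda^{op}\to\mathsf B\mathbb W^{op}$. The components of its unit are the structure maps $h_{\chi_n}\to H$, which $R$ inverts. So $R\Psi$ agrees with the inclusion $\mathsf B\mathbb W\to\mathcal S$ after precomposition with a localization, and hence agrees with it. Their equivalence $\mathbb W^{op}\to\operatorname{End}(H)$ is therefore inverse to ours.

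## References

- [AMR] D. Ayala, A. Mazel-Gee, N. Rozenblyum, *Symmetries of the cyclic nerve*, arXiv:2405.03897.
- [Ber] J. D. Berman, *THH and traces of enriched categories*, arXiv:1911.01341.
- [Bg] J. Bergner, *Three models for the homotopy theory of homotopy theories*, Topology 46 (2007).
- [BF] D. Burghelea, Z. Fiedorowicz, *Cyclic homology and algebraic K-theory of spaces II*, Topology 25 (1986).
- [BFG] D. Burghelea, Z. Fiedorowicz, W. Gajda, *Power maps and epicyclic spaces*, J. Pure Appl. Algebra 96 (1994).
- [Con] A. Connes, *Cohomologie cyclique et foncteurs $\mathrm{Ext}^n$*, C. R. Acad. Sci. Paris Sér. I Math. 296 (1983).
- [Goo] T. Goodwillie, *Cyclic homology, derivations, and the free loopspace*, Topology 24 (1985).
- [Hes] L. Hesselholt, *On the $p$-typical curves in Quillen's K-theory*, Acta Math. 177 (1996).
- [JT] A. Joyal, M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).
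- [Ker] J. Lurie, *Kerodon*, kerodon.net.
- [Lur] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, Princeton, 2009.
- [McC] J. McCandless, *On curves in K-theory and TR*, arXiv:2102.08281.
- [NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).
- [Ram] M. Ramzi, *On endomorphisms of topological Hochschild homology*, arXiv:2503.04438.
- [Rez] C. Rezk, *A model for the homotopy theory of homotopy theory*, Trans. Amer. Math. Soc. 353 (2001).
- [Ser] J.-P. Serre, *Trees*, Springer, 1980.
- [Wah] N. Wahl, *Universal operations in Hochschild homology*, arXiv:1212.6498.
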